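\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\e}{\varepsilon}

\title{A Proof without Blocking of the Bernstein-type Inequality for $\C$-mixing Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Bernstein-type inequality of Hang and Steinwart for geometrically $\C$-mixing processes, including the time-reversed case and the original constants. The mixing condition is applied directly to the conditional probabilities of the deviation event. Their ratios telescope, and the inequality between the arithmetic and geometric means then gives a Chernoff bound. The proof uses no blocks, no induction, and no Laplace transform of a sum of dependent variables.
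\end{abstract}

\section{Introduction}

Bernstein's inequality controls the deviations of an empirical mean in terms of the variance of a single observation, which makes it a basic tool for proving fast learning rates. Versions for dependent data are known under $\alpha$-mixing \cite{MoMa96} and $\phi$-mixing \cite{Samson00}. Many dynamical systems satisfy neither condition, although their correlations decay quickly for regular observables. The $\C$-mixing coefficients of Maume-Deschamps \cite{Maume06} describe this situation. For geometrically decaying coefficients, Hang and Steinwart \cite[Theorem 3.1]{HaSt17} showed that Bernstein's inequality survives with a logarithmic loss in the sample size.

Their proof divides the sample into $k$ interleaved blocks and bounds the Laplace transform of each block sum by iterating the mixing condition. Blanchard and Zadorozhnyi \cite{BlZa19} used the same blocks for Banach-valued sums. Later, Yuan and Dette \cite{YuDe} estimated the Laplace transforms more directly. Both of these papers also reduce the power of the logarithm.

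Here we take a different route. Let $G$ be the deviation event and $p_i$ its conditional probability given the first $i$ observations. We test the mixing condition at lag $k$ against $p_{i-k}$. The $L_1$-norm of this function is known in advance, since it is the probability of $G$, and so there is nothing to iterate. The $n$ resulting estimates are combined through the product of the ratios $p_{i-k}/p_i$, in which only $k$ factors remain at each end. This replaces the sample size $n$ by $n/k$ without ever dividing the sample. Conditioning on a rare event is an idea from information theory, see Csisz\'ar \cite{Csiszar84} and Marton \cite{Marton86}, and the closest argument we know is that of Gavinsky, Lovett, Saks, and Srinivasan \cite{GLSS15}.

Section \ref{sec:mixing} fixes the setting. Section \ref{sec:bernstein} states the inequality and compares our argument with the earlier ones. The proofs, which rely on no result from the literature, are given in Section \ref{sec:proofs}.

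\section{$\C$-mixing processes}\label{sec:mixing}

We work in the setting of \cite[Section 2]{HaSt17}. Let $\mathcal Z=(Z_n)_{n\ge0}$ be a stationary process on a probability space $(\Omega,\mathcal A,\mu)$ with values in a measurable space $Z$, and let $P$ be the common distribution of the $Z_n$. We write $\mathcal A_0^j:=\sigma(Z_0,\dots,Z_j)$ and $\mathcal A_j^\infty:=\sigma(Z_j,Z_{j+1},\dots)$, as well as $\mathrm{cor}(\psi,\varphi):=\E_\mu(\psi\varphi)-\E_\mu\psi\,\E_\mu\varphi$.

Fix a semi-norm $\|\cdot\|$ on a vector space $\C(Z)$ of bounded measurable functions $Z\to\mathbb R$, and put $\|f\|_\C:=\|f\|_\infty+\|f\|$. As in \cite{HaSt17}, the standing assumption is that
\begin{align}\label{exp}
e^f\in\C(Z)\quad\text{and}\quad\|e^f\|\le\|e^f\|_\infty\|f\|\qquad\text{for all } f\in\C(Z).
\end{align}
Examples are the zero semi-norm, the total variation, and the H\"older semi-norms.

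\begin{definition}
Let $(d_n)_{n\ge0}$ be a non-negative null sequence. The process $\mathcal Z$ is $\C$-mixing with rate $(d_n)_{n\ge0}$ if, for all $j,k\ge0$ and $f\in\C(Z)$,
\begin{align}\label{forward}
\mathrm{cor}\bigl(\psi,f(Z_{j+k})\bigr)\le d_k\,\|\psi\|_{L_1(\mu)}\|f\|_\C,\qquad\psi\in L_1(\mathcal A_0^j,\mu).
\end{align}
It is time-reversed $\C$-mixing with this rate if instead
\begin{align}\label{reversed}
\mathrm{cor}\bigl(\psi,f(Z_j)\bigr)\le d_k\,\|\psi\|_{L_1(\mu)}\|f\|_\C,\qquad\psi\in L_1(\mathcal A_{j+k}^\infty,\mu).
\end{align}
In both cases the mixing is called geometric if there are $b,\gamma>0$ and $c\ge0$ with
\begin{align}\label{rate}
d_k=c\exp(-bk^\gamma),\qquad k\ge1.
\end{align}
\end{definition}

\section{A Bernstein-type inequality}\label{sec:bernstein}

Throughout this section, $h\in\C(Z)$ and the constants $A,B>0$, $\sigma\ge0$ satisfy
\begin{align}\label{h}
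\E_Ph=0,\qquad\|h\|\le A,\qquad\|h\|_\infty\le B,\qquad\E_Ph^2\le\sigma^2.
\end{align}
Our goal is the following result, which is \cite[Theorem 3.1]{HaSt17}.

\begin{theorem}[Hang and Steinwart]\label{main}
Assume \eqref{exp} and \eqref{h}, and let $\mathcal Z$ be stationary and (time-reversed) $\C$-mixing with the geometric rate \eqref{rate}. Define
\[
n_0:=\max\left\{\min\left\{m\ge3:\ m^2\ge\frac{808c(3A+B)}{B}\ \text{ and }\ \frac{m}{(\log m)^{2/\gamma}}\ge4\right\},\ e^{3/b}\right\}.
\]
Then all $n\ge n_0$, $\e>0$, and $\tau>0$ satisfy
\begin{align}\label{main1}
\mu\left(\frac1n\sum_{i=1}^nh(Z_i)\ge\e\right)\le2\exp\left(-\frac{n\e^2}{8(\log n)^{2/\gamma}(\sigma^2+\e B/3)}\right)
\end{align}
and
\begin{align}\label{main2}
\mu\left(\frac1n\sum_{i=1}^nh(Z_i)\ge\sqrt{\frac{8(\log n)^{2/\gamma}\sigma^2\tau}{n}}+\frac{8(\log n)^{2/\gamma}B\tau}{3n}\right)\le2e^{-\tau}.
\end{align}
\end{theorem}

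We obtain it by choosing the lag $k$ in the next bound, which holds for every rate and every sample size.

\begin{theorem}\label{general}
Assume \eqref{exp} and \eqref{h}, and let $\mathcal Z$ be stationary and (time-reversed) $\C$-mixing with rate $(d_n)_{n\ge0}$. Put $K:=e^3(3A+B)/B$. Then, for all integers $n,k\ge1$ and all $\e>0$,
\begin{align}\label{general1}
\mu\left(\frac1n\sum_{i=1}^nh(Z_i)\ge\e\right)\le\exp\left(-\frac nk\left(\frac{\e^2}{2(\sigma^2+\e B/3)}-Kd_k\right)\right).
\end{align}
\end{theorem}

For independent data one may take $k=1$ and $d_1=0$, and \eqref{general1} becomes exactly the classical inequality. We close this section by relating the proof to earlier work.

\begin{example}
The proof in \cite[Section 5.2]{HaSt17} partitions $\{1,\dots,n\}$ into the residue classes modulo $k$, a device going back to Hoeffding \cite[Section 5]{Hoeffding63}. Within a class, the expectation of a product is compared with the product of the expectations. This takes a recursion for each direction of time, an induction, and a binomial estimate. The classes, which have two different sizes, are then recombined by Jensen's inequality, and Markov's inequality is applied. Lemma \ref{chernoff} below replaces all of these steps. What we keep from \cite{HaSt17} concerns a single observation: Bernstein's classical estimate of $\E_Pe^{th}$, the choice of $t$, and the use of \eqref{exp} to bound $\|e^{th}\|_\C$.
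\end{example}

\begin{example}
Yuan and Dette \cite[Section 3.1]{YuDe} obtain a bound with $(\log n)^{1/\gamma}$ in place of $(\log n)^{2/\gamma}$, with different constants and without stationarity. The same order appears in \cite{BlZa19} under other assumptions on the semi-norm. Yuan and Dette attribute their gain to a more direct estimate of Laplace transforms that exploits the $L_1$-norm in \eqref{forward}. This norm is essential for us too, but we use it only for functions whose mean is already known, so that no joint exponential moment has to be estimated.

Theorem \ref{general} also gives the improved order. Indeed, let $q>1$, $n\ge2$, and $k:=\lceil(qb^{-1}\log n)^{1/\gamma}\rceil$. Then \eqref{rate} yields $d_k\le cn^{-q}$. Hence, if $n^{q-1}\ge2cK$, the right-hand side of \eqref{general1} is at most
\[
2\exp\left(-\frac{n\e^2}{2k(\sigma^2+\e B/3)}\right).
\]
\end{example}

\begin{example}
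In \cite{GLSS15}, a Chernoff bound with the exponent divided by $k$ is proved for Boolean functions of independent variables, where each variable influences at most $k$ of the functions. That proof conditions on the deviation event and applies Shearer's entropy lemma. Our telescoping product plays the role of the chain rule behind that lemma. Since we work with the conditional probabilities themselves, we need neither entropy nor underlying independent variables.
\end{example}

\section{Proofs}\label{sec:proofs}

The dependence of the observations enters only through the following lemma.

\begin{lemma}\label{chernoff}
Let $\mathcal Z$ be stationary and (time-reversed) $\C$-mixing with rate $(d_n)_{n\ge0}$. Let $f\in\C(Z)$ be non-negative, $n,k\ge1$ be integers, and $\rho:=\E_Pf+d_k\|f\|_\C$. Then, for all $a>0$,
\[
\mu\left(\prod_{i=1}^nf(Z_i)\ge a^n\right)\le\left(\frac\rho a\right)^{n/k}.
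\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{chernoff}]
Call the event $G$. We may assume that $p:=\mu(G)>0$. For $1\le i\le n$, put $X_i:=Z_i$ in the case \eqref{forward} and $X_i:=Z_{n+1-i}$ in the case \eqref{reversed}. Define
\[
p_i:=\mu(G\mid X_1,\dots,X_i)\quad\text{for }1\le i\le n,\qquad p_i:=p\quad\text{for }i\le0.
\]
Each $p_i$ has values in $[0,1]$ and mean $p$. It is almost surely positive on $G$, because $\mu(G\cap\{p_i=0\})=\E_\mu(p_i\mathbf 1_{\{p_i=0\}})=0$. For $1\le i\le n$ we consider
\[
R_i:=\frac{p_{i-k}}{p_i}\,f(X_i),
\]
with $R_i:=0$ where $p_i=0$. Since $R_i$ is a non-negative function of $X_1,\dots,X_i$, we have
\begin{align}\label{mean}
\E_\mu(\mathbf 1_GR_i)=\E_\mu(p_iR_i)\le\E_\mu\bigl(p_{i-k}f(X_i)\bigr)\le p\rho.
\end{align}
For $i>k$ the last step is \eqref{forward} or \eqref{reversed} with $\psi=p_{i-k}$, and for $i\le k$ it holds because $p_{i-k}=p$. On the other hand, the inequality between the arithmetic and geometric means shows that, almost surely on $G$,
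\[
\left(\frac1n\sum_{i=1}^nR_i\right)^n\ge\prod_{i=1}^nR_i=\frac{p_{1-k}\cdots p_0}{p_{n-k+1}\cdots p_n}\prod_{i=1}^nf(X_i)\ge p^ka^n.
\]
We take $n$-th roots, integrate over $G$, and use \eqref{mean}. This gives $p\cdot p^{k/n}a\le p\rho$, that is, $p\le(\rho/a)^{n/k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $\sigma=0$, then $h=0$ holds $P$-almost surely and the event has probability zero. Otherwise put $v:=\sigma^2+\e B/3$, $t:=\e/v$, and $f:=e^{th}$. Then $1-tB/3=\sigma^2/v>0$. In particular $t<3/B$, and \eqref{exp} gives $f\in\C(Z)$ with
\[
\|f\|_\C\le e^{tB}(1+tA)\le K.
\]
Expanding the exponential and using \eqref{h} and $j!\ge2\cdot3^{j-2}$ for $j\ge2$, we find
\[
\E_Pf\le1+\frac{t^2\sigma^2}{2}\sum_{j\ge2}\left(\frac{tB}{3}\right)^{j-2}=1+\frac{\e^2}{2v}.
\]
Hence $\rho\le\exp\bigl(\e^2/(2v)+Kd_k\bigr)$, and \eqref{general1} follows from Lemma \ref{chernoff} with $a:=e^{t\e}=\exp(\e^2/v)$.
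\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $L:=(\log n)^{2/\gamma}$ and $k:=\lceil L\rceil$. From $n\ge3$ we get $L\ge1$ and thus $k\le2L$. From $n\ge e^{3/b}$ we get $d_k\le c\exp(-b(\log n)^2)\le cn^{-3}$. Finally, $n^2\ge808c(3A+B)/B$ yields
\[
\frac nk\,Kd_k\le\frac{cK}{n^2}\le\frac{e^3}{808}<\log2.
\]
Therefore \eqref{general1} implies \eqref{main1}, even with $4$ in place of $8$.

For \eqref{main2}, put $u:=8L\tau/n$ and $\e:=\sigma\sqrt u+uB/3$. Then
\[
\e^2=\e\sigma\sqrt u+\e uB/3\ge u(\sigma^2+\e B/3),
\]
so the right-hand side of \eqref{main1} is at most $2e^{-\tau}$.
\end{proof}

{\small
\begin{thebibliography}{10}

\bibitem{BlZa19}
G.~Blanchard and O.~Zadorozhnyi.
Concentration of weakly dependent Banach-valued sums and applications to statistical learning methods.
\emph{Bernoulli}, 25(4B):3421--3458, 2019.

\bibitem{Csiszar84}
I.~Csisz\'ar.
Sanov property, generalized $I$-projection and a conditional limit theorem.
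\emph{Ann. Probab.}, 12:768--793, 1984.

\bibitem{GLSS15}
D.~Gavinsky, S.~Lovett, M.~Saks, and S.~Srinivasan.
A tail bound for read-$k$ families of functions.
\emph{Random Structures Algorithms}, 47:99--108, 2015. arXiv:1205.1478.

\bibitem{HaSt17}
H.~Hang and I.~Steinwart.
A Bernstein-type inequality for some mixing processes and dynamical systems with an application to learning.
\emph{Ann. Statist.}, 45(2):708--743, 2017. Numbering refers to the January 2015 version, arXiv:1501.03059.

\bibitem{Hoeffding63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{Marton86}
K.~Marton.
A simple proof of the blowing-up lemma.
\emph{IEEE Trans. Inform. Theory}, 32:445--446, 1986.

\bibitem{Maume06}
V.~Maume-Deschamps.
Exponential inequalities and functional estimations for weak dependent data; applications to dynamical systems.
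\emph{Stoch. Dyn.}, 6:535--560, 2006.

\bibitem{MoMa96}
D.~S. Modha and E.~Masry.
Minimum complexity regression estimation with weakly dependent observations.
\emph{IEEE Trans. Inform. Theory}, 42:2133--2145, 1996.

\bibitem{Samson00}
P.-M. Samson.
Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes.
\emph{Ann. Probab.}, 28:416--461, 2000.

\bibitem{YuDe}
Z.~Yuan and H.~Dette.
Exponential inequalities for some mixing processes and dynamic systems.
Preprint, arXiv:2208.11481.

\end{thebibliography}
}

\end{document}
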